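\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wB}{\widetilde{B}}
\newcommand{\wV}{\widetilde{V}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\title{Wild weighted blow-ups and resolution up to normal crossings}
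\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a wild version of the weighted blow-up of a smooth variety at a point. It is a smooth algebraic stack with finite stabilizers. We use it to show that a reduced surface in a smooth variety, over an algebraically closed field of any characteristic, has an embedded resolution up to normal crossings that leaves its normal crossings locus untouched. In characteristic 2 this solves a problem of Abramovich and Temkin. We also show that, in contrast with characteristic 0, the ambient stack cannot always be Deligne--Mumford with abelian stabilizers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Kol}, Koll\'ar asks how far a variety can be desingularized by a proper birational morphism that is an isomorphism over its normal crossings locus. He observes that the pinch point of the Whitney umbrella cannot be removed in this way, because monodromy around it exchanges the two branches along the double curve. One must therefore either allow further singularities, as in \cite{BM}, or allow stacks. In characteristic 0, Belotto da Silva--Bierstone \cite{BB} and W{\l}odarczyk proved that stack-theoretic weighted blow-ups remove all singularities other than normal crossings (see \cite[\S1.3]{AT} for the statement and references, and also \cite{BBB}).

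Abramovich and Temkin \cite{AT} discovered that this fails in characteristic 2 for the \emph{wild umbrellas}
\begin{equation}\label{eq:wild}
x^2+z^nxy+zy^2=0,\qquad n\geq 1 .
\end{equation}
They show that such a surface is the coarse space of a normal crossings stack with a stabilizer $\ZZ/2\ZZ$, but that no tame stack resolves it while preserving normal crossings. In particular no sequence of weighted blow-ups does. They then pose the following problem \cite[\S1.5]{AT}. Given a surface $X\subset\AA^3$ in characteristic 2 with at worst pinch points, find a smooth stack-theoretic modification of $\AA^3$, an isomorphism away from the pinch points, on which the strict transform of $X$ has normal crossings. They ask that it preferably come from a general procedure, analogous to the wild root stacks of \cite{Kob}. In this article we give such a procedure and solve the problem.

\subsection{Results}

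Our construction is the \emph{wild weighted blow-up} (Definition \ref{def:wild}). We pass to a ramified Galois cover, take an equivariant weighted blow-up, and descend. Descending by the Galois group itself would put stabilizers along the whole branch divisor, far from the point being blown up. Instead we descend by a finite flat groupoid. It agrees with the Galois action at the general point of the exceptional divisor, and with the equivalence relation of the cover away from that divisor. Our main result is the following.

\begin{theorem}[Theorem \ref{thm:surfaces}]\label{thm:main}
Let $Y$ be a smooth variety over an algebraically closed field of any characteristic, and let $X\subsetneq Y$ be a reduced closed subscheme of pure dimension $2$. There are a smooth algebraic stack $\cY$ with finite diagonal and a proper birational morphism $\cY\to Y$ such that
\begin{enumerate}
\item $\cY\to Y$ is an isomorphism away from the points at which $X$ fails to have normal crossings;
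\item the strict transform $\cX$ of $X$ has normal crossings;
\item the stabilizers of $\cX$ are trivial, except at finitely many points where they are $\ZZ/2\ZZ$.
\end{enumerate}
If $\dim Y=3$ and $X$ has only normal crossings and pinch points, then one wild weighted blow-up at each pinch point suffices, and the reduced preimage of $X$ also has normal crossings.
\end{theorem}

The last sentence solves the problem of Abramovich and Temkin. For $X$ of higher dimension we do not prove a global resolution theorem. We do show that the monodromy obstruction of \cite{Kol} and \cite{AT} can always be removed along a given curve.

\begin{theorem}[Theorem \ref{thm:curve}]
Let $X$ be a reduced divisor in a smooth variety $Y$ of any dimension and characteristic. Let $C\subset Y$ be an integral curve such that the set $\Sigma$ of points of $C$ at which $X$ fails to have normal crossings is finite. After ordinary and wild weighted blow-ups of points over $\Sigma$, the reduced preimage of $X$ has normal crossings along the whole strict transform of $C$.
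\end{theorem}

Weighted blow-ups in characteristic 0 produce Deligne--Mumford stacks with abelian stabilizers. For \eqref{eq:wild}, our ambient stack has this property except at one point, which lies off the strict transform and whose stabilizer contains $\alpha_2$. Some such point is unavoidable.

\begin{theorem}[Corollary \ref{cor:nogo} and Section \ref{sec:examples}]
For a wild umbrella, no stack $\cY$ satisfying (1) and (2) of Theorem \ref{thm:main} is Deligne--Mumford with abelian stabilizers. In every characteristic $p>0$ there is a divisor in a smooth variety of dimension $p+1$ for which the same is true.
\end{theorem}

We do not decide whether a Deligne--Mumford solution with non-abelian stabilizers exists.

Two ingredients come from earlier work. The idea of passing to the double cover that separates the branches of \eqref{eq:wild} is in \cite{AT}, and the first chart in Proposition \ref{prop:pinch} is a rescaling of the chart found there. What was left open was how to complete that chart to a smooth proper modification. The degeneration of a group action to a finite flat one is modeled on the effective models of Raynaud, Romagny \cite{Rom} and Abramovich \cite{Abr}. Extension across a point of a regular surface, as in Lemma \ref{lem:Q}, is used for group schemes in \cite{Abr}.

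\subsection{Conventions and notation}

We work over an algebraically closed field $k$. Let $Y$ be a smooth variety and let $X\subsetneq Y$ be a reduced closed subscheme of pure dimension. We say that $X$ has \emph{normal crossings} at a point if, \'etale locally there, it is cut out in a smooth subvariety of $Y$ by a product of distinct members of a regular system of parameters. This can be tested on completed local rings and on smooth covers, so it makes sense on smooth stacks. We write $U_X\subset Y$ for the complement of the set of points of $X$ at which it fails. The closed set $Y\setminus U_X$ lies in $\Sing X$, so it has codimension at least $2$ in $Y$.

A \emph{stacky modification} of $Y$ is a proper morphism $\cY\to Y$, an isomorphism over a dense open set, from a smooth irreducible algebraic stack with finite diagonal. It is an \emph{nc-preserving resolution} of $X\subset Y$ if it is an isomorphism over $U_X$ and the strict transform of $X$ has normal crossings.

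\section{Wild weighted blow-ups}\label{sec:wild}

The construction depends on three choices:
\begin{itemize}
\item a finite Galois cover $\wB\to B$ of smooth affine curves with group $G$, which is \'etale outside a point $0\in B$ and has a single point over $0$, together with a function $w$ on $\wB$ generating the ideal of that point;
\item a smooth morphism $V\to B$ from an affine variety of dimension $d$, and a closed point $o\in V$ over $0$;
\item positive integers $a_2,\dots,a_d$, and functions $x_2,\dots,x_d$ on the smooth variety $\wV:=V\times_B\wB$ such that $(w,x_2,\dots,x_d)$ is the ideal of the unique point of $\wV$ over $o$.
\end{itemize}
Give $w$ weight $1$ and $x_i$ weight $a_i$. Let $I_e\subset\cO(\wV)$ be the ideal generated by the monomials of weight at least $e$. We assume throughout that \emph{every $I_e$ is $G$-stable}.

\subsection{The weighted blow-up of the cover}

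We recall the presentation of a weighted blow-up as a $\Gm$-quotient \cite{QR, Wlo}. Put
\[
A:=\bigoplus_{e\in\ZZ}I_es^{-e}=\cO(\wV)[s,w',x_2',\dots,x_d']\subset\cO(\wV)[s^{\pm1}],
\qquad w'=w/s,\quad x_i'=x_i/s^{a_i},
\]
and $W_0:=\Spec A$. The locus $s\neq0$ is $\wV\times\Gm$, and the divisor $s=0$ is the affine space with coordinates $w',x_2',\dots,x_d'$. Hence $W_0$ is smooth. The grading defines an action of $\Gm$. It commutes with the action of $G$, which fixes $s$. Let
\[
W:=W_0\setminus\{w'=x_2'=\dots=x_d'=0\}.
\]
The weighted blow-up of $\wV$ is $[W/\Gm]$. It is proper over $\wV$ and has finite diagonal.

Each $g^*w$ is a unit multiple of $w$, so the open set $\{w'\neq0\}$ is $G$-stable. So are $W$ and
\[
W_0^\circ:=\{s\neq0\}\cup\{w'\neq0\}\subset W_0.
\]
The complement of $W_0^\circ$ has codimension $2$.

\subsection{A finite flat groupoid}

Let $F=\prod_{g\in G}A$ be the coordinate ring of $G\times W_0$, and consider
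\[
A\otimes_{\cO(B)}\cO(\wB)\longrightarrow F,\qquad a\otimes h\longmapsto(a\cdot g^*h)_{g\in G}.
\]
This is a map of locally free $A$-modules of rank $|G|$, and it is an isomorphism where $w\neq0$. It is therefore injective. Let $F_0$ be its image, and define an $A$-subalgebra of $F$ by
\[
Q:=F\cap F_0[1/s].
\]

\begin{lemma}\label{lem:Q}
We have $Q[1/s]=F_0[1/s]$ and $Q[1/w']=F[1/w']$. The $A$-module $Q$ is locally free of rank $|G|$.
\end{lemma}

\begin{proof}
The first equality is clear. The second holds because $F_0$ and $F$ agree after inverting $w=sw'$.

Suppose first that $V=B$, and write $P$ for the resulting smooth surface $W_0$. The module $Q$ is finitely generated and torsion-free, and it is locally free away from the point $s=w'=0$. Since $F=F[1/s]\cap F[1/w']$, the two equalities give $Q=Q[1/s]\cap Q[1/w']$. Thus $s,w'$ is a regular sequence on $Q$. By the Auslander--Buchsbaum formula, $Q$ is free at the remaining point too.

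In general there is a natural morphism $W_0\to P$. It is smooth where $s\neq0$. Both schemes are flat over $k[s]$, and on the fibers over $s=0$ it is a coordinate projection $\AA^d\to\AA^1$. So it is flat. The modules $F$ and $F_0$ are pulled back from $P$. By flatness the same holds for
\[
Q=\ker\bigl(F\to F[1/s]/F_0[1/s]\bigr).\qedhere
\]
\end{proof}

Put $R:=\Spec Q$. It is finite and flat over $W_0$, and the inclusion $Q\subset F$ gives a finite surjection $G\times W_0\to R$.

\begin{proposition}\label{prop:groupoid}
There is a unique groupoid structure $R\rightrightarrows W_0$ for which $G\times W_0\to R$ is a morphism of groupoids. It is finite, flat and $\Gm$-equivariant. Over $\{w'\neq0\}$ it is the action groupoid of $G$. Over $\{s\neq0\}=\wV\times\Gm$ it is the equivalence relation $(\wV\times_V\wV)\times\Gm$.
\end{proposition}

\begin{proof}
We have $\wV\times_B\wB=\wV\times_V\wV$. So Lemma \ref{lem:Q} identifies $R$ over the two open sets with the two groupoids in the statement, the structure map $R\to W_0$ being the source. They agree on the overlap, where $\wV\to V$ is a $G$-torsor. This defines the groupoid over $W_0^\circ$.

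If $T$ is finite and flat over $W_0$, then any morphism from the preimage of $W_0^\circ$ in $T$ to an affine scheme extends uniquely to $T$. Indeed, sections of a locally free sheaf on $W_0$ extend uniquely across codimension $2$. Hence the target $R\to W_0$, the unit $W_0\to R$ and the inverse $R\to R$ extend. The inverse is an involution exchanging source and target, so the target is finite and flat.

The composite of the surjection $G\times W_0\to R$ with the target is the action map. Therefore every $G$-stable open subset of $W_0$, in particular $W_0^\circ$, has the same preimage under source and target. The scheme of composable pairs of arrows is finite and flat over $W_0$, so composition extends as well. The groupoid axioms and the uniqueness follow from uniqueness of extensions. Finally $Q$ is a graded subring of $F$, and the structure maps respect the gradings because they do so for $G\times W_0$.
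\end{proof}

\subsection{The quotient stack}

Let $R_W$ be the restriction of $R$ to the $G$-stable open set $W$. Combining it with the action of $\Gm$ gives a flat groupoid of finite presentation $\Gm\times R_W\rightrightarrows W$. The quotient of such a groupoid is an algebraic stack \cite[Theorem 6.1]{Art}.

\begin{definition}\label{def:wild}
The \emph{wild weighted blow-up} of $V$ at $o$, for the chosen data, is the quotient stack $\cV$ of the groupoid $\Gm\times R_W\rightrightarrows W$.
\end{definition}

When $G$ is trivial this is the usual weighted blow-up. Since $Q\subset F$, a $G$-invariant element of $A$ has the same pullback to $R$ under source and target. So there is a morphism $\cV\to V$, and every homogeneous $G$-invariant element of $A$ cuts out a closed substack of $\c V$. We write $\cE$ for the \emph{exceptional divisor}, cut out by $s$.

\begin{theorem}\label{thm:wild}
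The wild weighted blow-up has the following properties.
\begin{enumerate}
\item The morphism $\cV\to V$ is a stacky modification. The divisor $\cE$ is smooth, and $\cV\setminus\cE\to V\setminus\{o\}$ is an isomorphism.
\item The open substack $\{w'\neq0\}$ of $\cV$ is $[\wV_1/G]$, where
\[
\wV_1:=\Spec\cO(\wV)[x_2/w^{a_2},\dots,x_d/w^{a_d}].
\]
On $\wV_1$ the divisor $\cE$ is given by $w=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T\to\cV$ be a smooth cover by a scheme. Then $W\times_{\cV}T$ is smooth over $W$, hence regular, and it is faithfully flat over $T$. So $T$ is regular, and $\cV$ is smooth. The same argument applies to $\cE$. The stack $\cV$ is irreducible because $W$ is.

The morphism $\Gm\times R_W\to W\times W$ is affine, being a base change of $\Gm\times R\to W_0\times W_0$. Its composite with the surjection $\Gm\times G\times W\to\Gm\times R_W$ is finite, since $[W/\Gm]$ has finite diagonal. It is therefore universally closed, hence finite. Thus $\cV$ has finite diagonal. It is proper over $V$ because the proper $V$-stack $[W/\Gm]$ surjects onto it.

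The locus $s\neq0$ in $W$ is the product of $\Gm$ with the preimage of $V\setminus\{o\}$ in $\wV$. By Proposition \ref{prop:groupoid} and flat descent, its quotient is $V\setminus\{o\}$. The locus $w'\neq0$ is a $G$-equivariant $\Gm$-torsor over $\wV_1$, and there $R$ is the action groupoid. This gives (2).
\end{proof}

The data of a wild weighted blow-up will usually exist only \'etale locally. This causes no difficulty.

\begin{lemma}\label{lem:glue}
Let $V\to Y$ be an \'etale morphism of smooth varieties, and let $o\in Y$ be a closed point with exactly one preimage. A stacky modification of $V$ that is an isomorphism away from this preimage is the pullback of a stacky modification of $Y$ that is an isomorphism away from $o$.
\end{lemma}

\begin{proof}
The scheme $V\times_YV$ is the disjoint union of the diagonal and a part lying over $Y\setminus\{o\}$. So the given modification of $V$ and the trivial modification of $Y\setminus\{o\}$ carry a canonical descent datum for the \'etale cover $V\sqcup(Y\setminus\{o\})\to Y$. Stacks glue along \'etale covers. Algebraicity and the other required properties can be checked \'etale locally on $Y$.
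\end{proof}

We call the modifications of $Y$ obtained in this way wild weighted blow-ups as well. Those centered at finitely many distinct points can be performed simultaneously.

\subsection{Normal crossings along a curve}

This subsection is not needed for the results on surfaces.

\begin{theorem}\label{thm:curve}
Let $X$ be a reduced divisor in a smooth variety $Y$, and let $C\subset Y$ be an integral curve meeting $U_X$. There is a stacky modification $\cY\to Y$, an isomorphism outside the finite set $C\setminus U_X$, such that the reduced preimage of $X$ has normal crossings along the strict transform of $C$. It consists of ordinary blow-ups of points followed by wild weighted blow-ups at finitely many distinct points.
\end{theorem}

\begin{proof}
Blowing up points over $C\setminus U_X$, and replacing $X$ by its reduced preimage, we may assume that $C$ is smooth at each point of $C\setminus U_X$. Let $o$ be such a point. Choose regular parameters $z,t_2,\dots,t_d$ at $o$ with $C=\{t_2=\dots=t_d=0\}$, and let $f$ be a local equation of $X$.

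\emph{Step 1: splitting the branches.} Put $K=k((z))$. For a finite extension $L$ of $K$, with valuation ring $O_L$, let $L\{t\}$ be the ring of convergent power series. These are the series $\sum c_\alpha t^\alpha$ with $\ord c_\alpha\geq-c(|\alpha|+1)$ for some constant $c\geq 0$. It is a henselian local ring with residue field $L$ \cite[(45.5)]{Nag}. The inclusion $\cO_{Y,o}\subset k[[z,t]]\subset L\{t\}$ extends to a local homomorphism from the local ring of $Y$ at the generic point of $C$.

On some \'etale neighborhood of that generic point, $f$ is a unit times a product of distinct regular parameters. Choose $L/K$ Galois and large enough to contain the residue field of this neighborhood, and let $G$ be its Galois group. The homomorphism then factors through the neighborhood, so
\[
f=u f_1\cdots f_r\quad\text{in }L\{t\}.
\]
Here $u$ is a unit, and the $f_i$ have no constant term and linearly independent linear parts $\ell_i$.

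The extension $L/K$ is induced by a Galois cover $\wB\to B$ of an \'etale neighborhood $B$ of the origin in the $z$-line. After shrinking $B$, this cover is as at the beginning of Section \ref{sec:wild}, with $O_L=k[[w]]$. Pulling $B$ back along $z$ gives an \'etale neighborhood $V$ of $o$, smooth over $B$. The completed local ring of $\wV$ at the point over $o$ is $O_L[[t]]$.

\emph{Step 2: choosing the weights.} The product $u(0)\ell_1\cdots\ell_r$ is the lowest-degree term of $f$ in $t$, so it is defined over $K$. Hence $G$ permutes the lines $L\ell_i$. By Galois descent their span has a $G$-stable complement $M$ in $\bigoplus Lt_j$. Put
\[
\Lambda_0=\bigoplus_j O_Lt_j,\qquad
\Lambda=\bigoplus_i(L\ell_i\cap\Lambda_0)\oplus(M\cap\Lambda_0).
\]
Then $\Lambda$ is a $G$-stable sublattice of $\Lambda_0$. After rescaling the $f_i$, the $\ell_i$ are part of a basis of $\Lambda$.

Choose a basis $x_2,\dots,x_d$ of $\Lambda_0$ and integers $e_j\geq0$ such that the $w^{e_j}x_j$ form a basis of $\Lambda$. This property persists if the $x_j$ are changed modulo a high power of $w$. So we may take $x_j\in\sum k[w]t_i$. After shrinking $V$, the functions $w,x_2,\dots,x_d$ generate the ideal of the point over $o$.

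For an integer $N>e:=\max e_j$, set $a_j=N-e_j$ and $\eta_j=x_j/w^{a_j}$. The $\eta_j$ form a basis of $w^{-N}\Lambda$, so the action of $G$ on $O_L[[t]]$ extends to $O_L[[\eta]]$. The filtration by the weights $(1,a_2,\dots,a_d)$ is induced by the $w$-adic filtration of $O_L[[\eta]]$. It is therefore $G$-stable, and it defines a wild weighted blow-up.

\emph{Step 3: the transform of $X$.} The strict transform of $C$ lies in the locus $x_2'=\dots=x_d'=0$, which is contained in the chart $[\wV_1/G]$. It meets $\cE$ only at the point $w=\eta=0$, where $\wV_1$ has completed local ring $O_L[[\eta]]$.

Fix a constant $c$ that works for $u/u(0)$ and for all the $f_i$, and take $N>2e+3c$. A term of degree $j\geq1$ in one of these series has $w$-adic order at least $j(N-e-c)-c$ in $O_L[[\eta]]$. This is positive, and it exceeds $N$ if $j\geq2$. Hence
\[
f=(\text{unit})\cdot w^{\ord u(0)+rN}\prod_{i=1}^r\bigl(\ell_i/w^N+wg_i\bigr),
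\qquad g_i\in(\eta)^2O_L[[\eta]].
\]
The $\ell_i/w^N$ are part of a basis of $\bigoplus O_L\eta_j$. So $w$ and the $r$ factors are part of a regular system of parameters. Doing this at every point of $C\setminus U_X$ and applying Lemma \ref{lem:glue} proves the theorem.
\end{proof}

\section{Resolution of surfaces up to normal crossings}

For a surface only double covers are needed, and we can compute the strict transform along the entire exceptional divisor. We do this first for pinch points, and then reduce the general case to that one.

\subsection{Background on pinch points}

Let $X$ be a reduced surface in a smooth variety $Y$ of dimension $d$.

\begin{definition}
A closed point $o\in X$ is a \emph{pinch point} if, on an \'etale neighborhood of $o$ in $Y$, there are regular parameters $x,y,z,u_4,\dots,u_d$ in which $X$ is given by
\begin{equation}\label{eq:pinch}
x^2+b\,xy+zy^2=u_4=\dots=u_d=0 .
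\end{equation}
Here $b=0$ if $\operatorname{char}k\neq2$, and $b=z^n$ for some $n\geq1$ if $\operatorname{char}k=2$.
\end{definition}

By the Jacobian criterion, the singular locus of \eqref{eq:pinch} is the $z$-axis. Along it the surface has normal crossings except at the origin. The next lemma recognizes pinch points.

\begin{lemma}\label{lem:recognize}
Suppose that near $o$ the surface $X$ is cut out in a smooth threefold by $f=x^2+bxy+cy^2$, where $x,y,c$ are regular parameters, $b(o)=0$, and $b^2-4c\notin(x,y)$. Then $o$ is a pinch point.
\end{lemma}

\begin{proof}
If $\operatorname{char}k\neq2$, complete the square. In characteristic 2 we have $b\notin(x,y)$, so $b=vc^n+xb_1+yb_2$ with $v$ a unit and $n\geq1$. Put $c_1=c+xb_2$ and write $c^n=c_1^n+xh$. Then
\[
f=\alpha x^2+vc_1^nxy+c_1y^2,\qquad\alpha=1+y(b_1+vh).
\]
With $c_2=c_1/\alpha$ we get $f/\alpha=x^2+v\alpha^{n-1}c_2^nxy+c_2y^2$. Since $2n-1$ is odd, on an \'etale neighborhood there is a unit $\lambda$ with $\lambda^{2n-1}=v\alpha^{n-1}$. In the parameters $x$, $y/\lambda$ and $z=\lambda^2c_2$, the function $f/\alpha$ has the required form.
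\end{proof}

\subsection{Resolution of a pinch point}\label{sec:pinch}

Let $V=\AA^d$, with coordinates $x,y,z,u_4,\dots,u_d$, and let $X\subset V$ be the surface \eqref{eq:pinch}. Take $B$ to be the $z$-line and
\[
\wB=\{w^2+bw+z=0\}.
\]
This is a smooth double cover of $B$, \'etale where $z\neq0$, and $w$ generates the ideal of the point over $0$. Its group $G=\{1,\sigma\}$ acts by $\sigma w=-b-w$. Since $z=w\cdot\sigma w$, we have
\[
w-\sigma w=2w+b=\epsilon w^m,\qquad
m=\begin{cases}1&\text{if }\operatorname{char}k\neq2,\\ 2n&\text{if }\operatorname{char}k=2,\end{cases}
\]
for a unit $\epsilon$ on $\wB$. Put $\ell=x-wy$. On $\wV$ we have
\begin{equation}\label{eq:split}
x^2+bxy+zy^2=\ell\cdot\sigma\ell,\qquad\sigma\ell=\ell+\epsilon w^my .
\end{equation}
Give $\ell$ weight $m+1$, and give $w,y,u_4,\dots,u_d$ weight $1$. By \eqref{eq:split} the resulting filtration is $G$-stable. Let $\cV\to V$ be the associated wild weighted blow-up of the origin.

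\begin{proposition}\label{prop:pinch}
The strict transform $\cX\subset\cV$ of $X$ has normal crossings. It has exactly one point with nontrivial stabilizer, and that stabilizer is $\ZZ/2\ZZ$. If $d=3$, then $\cX\cup\cE$ has normal crossings.
\end{proposition}

\begin{proof}
The functions $u_j/s$ are homogeneous and $G$-invariant. Their common zero locus in $\cV$ contains $\cX$. Since $Q$ is pulled back from the surface $P$ in the proof of Lemma \ref{lem:Q}, this locus is the corresponding wild weighted blow-up of $\AA^3$. So we may assume $d=3$.

We have $\cO(\wB)=\cO(B)[w]$, so $F_0=\{(\phi_1,\phi_2)\in A^2:\phi_1-\phi_2\in w^mA\}$. Since $s$ is a nonzerodivisor modulo $w'^m$, it follows that
\begin{equation}\label{eq:Q}
Q=\{(\phi_1,\phi_2)\in A^2:\phi_1-\phi_2\in w'^mA\}.
\end{equation}
By \eqref{eq:split}, the equation of $X$ pulls back to $s^{2m+2}f'$, where
\[
f'=\ell'\cdot\sigma\ell'=\ell'(\ell'+\epsilon w'^my').
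\]
The function $f'$ is homogeneous, $G$-invariant and prime to $s$, so it cuts out $\cX$. If $f'=w'=y'=0$ then $\ell'=0$, which does not happen on $W$. Thus $\cX$ is covered by the two $G$-stable charts $w'\neq0$ and $y'\neq0$. Away from $\cE$ there is nothing to prove, and $\cE$ itself is smooth.

\emph{The chart $w'\neq0$.} This is $[\wV_1/G]$, where $\wV_1=\wB\times\AA^2$ with coordinates $y_1=y/w$ and $\ell_1=\ell/w^{m+1}$ on the second factor. On the \'etale cover $\wV_1$, the divisor $\cX\cup\cE$ has equation
\[
w\,\ell_1(\ell_1+\epsilon y_1)=0 .
\]
It therefore has normal crossings.

\emph{The chart $y'\neq0$.} Dividing by $\Gm$, this chart is the quotient of
\[
\wV_2=\Spec\cO(\wV)[w_2,\ell_2],\qquad w_2=w/y,\quad\ell_2=\ell/y^{m+1},
\]
by a finite flat groupoid $R_2$. By \eqref{eq:Q}, the ring $\cO(R_2)$ consists of the pairs of functions on $\wV_2$ that are congruent modulo $w_2^m$. Now
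\[
\sigma\ell_2-\ell_2=\epsilon w_2^m .
\]
So $\cO(R_2)$ is free over $\cO(\wV_2)$, via the source, with basis $1$ and $(\ell_2,\sigma\ell_2)$. The second element is the pullback of $\ell_2$ by the target. Hence $R_2\to\wV_2\times\wV_2$ is a closed immersion, and $R_2$ is a finite flat equivalence relation.

By \cite[Exp.~V, Th\'eor\`eme 4.1]{SGA3}, the chart is the affine scheme $V_2=\Spec\cO(\wV_2)^G$, the map $\wV_2\to V_2$ is finite and faithfully flat, and $R_2=\wV_2\times_{V_2}\wV_2$. By flat descent, $1$ and $\ell_2$ form a basis of $\cO(\wV_2)$ over $\cO(V_2)$. Let $f_2=\ell_2\cdot\sigma\ell_2$, which is the equation of $\cX$ on $V_2$. Then
\[
\cO(\wV_2)\cong\cO(V_2)[T]\big/\bigl(T^2-(\ell_2+\sigma\ell_2)T+f_2\bigr),\qquad \ell_2\longleftrightarrow T .
\]
Setting $T=0$ gives
\[
\cO(V_2)/(f_2)\cong\cO(\wV_2)/(\ell_2),\qquad\text{and hence}\qquad
\cO(V_2)/(f_2,y)\cong k[w_2].
\]
So $f_2$ and $y$ cut out a smooth curve in the smooth threefold $V_2$. Since $y$ is the equation of $\cE$, the divisor $\cX$ is smooth along $\cE$ and meets it transversally in this chart.

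Finally, stabilizers are trivial off $\cE$ and on $V_2$. The only other point of $\cX$ is $w=y_1=\ell_1=0$ in the first chart, and its stabilizer is $G$.
\end{proof}

\subsection{Reduction to pinch points}

In characteristic 0, the next proposition is the embedded form of semi-resolution for surfaces (see \cite{Kol}). We give a proof that is valid in all characteristics. It uses embedded resolution of surfaces in the following form \cite{CJS}: if $X$ is a reduced surface in a smooth variety $Y$, then there is a finite sequence of blow-ups of $Y$, with smooth centers lying over $\Sing X$, after which the strict transform of $X$ is smooth.

\begin{proposition}\label{prop:semi}
Let $Y$ be a smooth variety and let $X\subsetneq Y$ be reduced of pure dimension $2$. There is a finite sequence of blow-ups, with smooth centers lying over $Y\setminus U_X$, after which the strict transform of $X$ has only normal crossings and pinch points.
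\end{proposition}

\begin{proof}
We keep the letters $Y$ and $X$ for the successive ambient varieties and strict transforms, and write $U$ for the original open set $U_X$. Let $\Delta$ be the closure of $U\cap\Sing X$. It is a curve or is empty. Blowing up points outside $U$, we may assume that $\Delta$ is smooth at each of the finitely many points of $\Delta\setminus U$. Let $o$ be one of them.

Suppose that near $o$ the surface $X$ lies in a smooth subvariety $T$; initially $T=Y$. Choose parameters $z,t_1,\dots,t_j$ on $T$ with $\Delta=\{t_1=\dots=t_j=0\}$. By \emph{following $\Delta$} we mean blowing up $o$, and replacing $T$ by its strict transform and $o$ by the point of the strict transform of $\Delta$ over it. This replaces each $t_i$ by $t_i/z$. If the restriction of a function $h$ to $\Delta$ vanishes to order at least $\nu$ at $o$, then $h\in(z^\nu,t_1,\dots,t_j)$. So $h$ becomes divisible by $z^\nu$ after following $\Delta$ a total of $\nu$ times.

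\emph{Step 1: we may assume $\dim T=3$.} At a general point of $\Delta$ the surface $X$ has embedding dimension $3$. So if $\dim T>3$, the ideal of $X$ in $T$ contains an element $\sum h_it_i$ with some $h_i|_\Delta\neq0$. Let $\nu$ be the least order at $o$ of the $h_i|_\Delta$, and follow $\Delta$ a total of $\nu$ times. The element becomes $z^{2\nu}\sum h_i't_i$ in the new parameters, with some $h_i'$ a unit. Then $\sum h_i't_i$ defines a smooth hypersurface of $T$ containing $X$, and we replace $T$ by it. Repeat until $\dim T=3$.

\emph{Step 2: a quadratic equation.} Write $x,y$ for $t_1,t_2$, and let $f$ be the equation of $X$ in $T$. It has order $2$ at the generic point of $\Delta$, and the ideal $(x,y)^2$ is primary. Hence $f=\alpha x^2+\beta xy+\gamma y^2$. The discriminant $\beta^2-4\alpha\gamma$ does not vanish identically on $\Delta$, because $X$ has two transversal branches at the general point of $\Delta$.

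Let $\nu$ be the least order of $\alpha,\beta,\gamma$ on $\Delta$. After following $\Delta$ a total of $\nu$ times and dividing $f$ by $z^{3\nu}$, one of the three coefficients is a unit. After a linear change of $x,y$ and division by a unit, we obtain
\[
f=x^2+bxy+cy^2,\qquad(b^2-4c)|_\Delta\neq0 .
\]

\emph{Step 3: lowering the discriminant.} If $b^2-4c$ is a unit, then $f$ splits \'etale locally into two transversal factors, so $X$ has normal crossings at $o$. Otherwise, adding a constant multiple of $y$ to $x$, we may assume $b(o)=c(o)=0$. If $c|_\Delta$ has order $1$, then $o$ is a pinch point by Lemma \ref{lem:recognize}.

In the remaining case, follow $\Delta$ twice. We get
\[
f=x^2+zb_1xy+z^2c_1y^2 ,
\]
and the restriction of the discriminant to $\Delta$ is unchanged. The locus $z=x=0$ in $T$ is an open part of a line in the last exceptional projective space. This line is smooth and complete, lies outside $U$, and meets $\Delta$ only at $o$. Blow it up. The strict transform of $\Delta$ lies in the chart $x=zx_1$, where the strict transform of $X$ is
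\[
x_1^2+b_1x_1y+c_1y^2=0 .
\]
The order of the discriminant on $\Delta$ has dropped by $2$. So after finitely many repetitions $o$ is a normal crossings point or a pinch point. In both cases $\Sing X$ coincides with $\Delta$ near $o$.

\emph{Step 4: the other singularities.} Having treated every point of $\Delta\setminus U$, we have $\Sing X=\Delta\sqcup Z$, with $Z$ closed in $Y$ and disjoint from $U$. Apply embedded resolution to $X\setminus\Delta\subset Y\setminus\Delta$. Its centers lie over $Z$, so the blow-ups extend to $Y$ and are isomorphisms near $\Delta$.
\end{proof}

\begin{theorem}\label{thm:surfaces}
Let $Y$ be a smooth variety and let $X\subsetneq Y$ be reduced of pure dimension $2$. Then $X\subset Y$ has an nc-preserving resolution in which the strict transform has trivial stabilizers, except for finitely many points with stabilizer $\ZZ/2\ZZ$.

If $\dim Y=3$ and $X$ has only normal crossings and pinch points, then such a resolution is given by one wild weighted blow-up at each pinch point, and the reduced preimage of $X$ has normal crossings.
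\end{theorem}

\begin{proof}
By Proposition \ref{prop:semi} we may assume that $X$ has only normal crossings and finitely many pinch points. At a pinch point $o$, choose an \'etale neighborhood $V'\to Y$ and an \'etale map $V'\to\AA^d$ under which \eqref{eq:pinch} pulls back to the preimage of $X$. Shrink $V'$ so that $o$ and the origin each have a single preimage. Pull back the modification of Section \ref{sec:pinch} to $V'$, and descend it to $Y$ by Lemma \ref{lem:glue}. Do this at every pinch point. The assertions are \'etale local on $Y$, so they follow from Theorem \ref{thm:wild} and Proposition \ref{prop:pinch}.
\end{proof}

\subsection{Deligne--Mumford modifications}

In this subsection $k$ has characteristic $p>0$. We show that a Deligne--Mumford modification with abelian stabilizers, supported in codimension at least $2$, cannot absorb wild monodromy.

\begin{proposition}\label{prop:tame}
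Let $Y$ be a smooth variety and let $\cY\to Y$ be a stacky modification that is an isomorphism outside a closed set $Z$ of codimension at least $2$. Assume that $\cY$ is Deligne--Mumford with abelian stabilizers. Let $C\not\subset Z$ be an integral curve in $Y$, let $o$ be a smooth point of $C$, and let $D$ be the henselization of $C$ at $o$. Then $D\to Y$ lifts to $\cY$ after replacing $D$ by a ramified Galois cover of degree prime to $p$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a surface.} Choose parameters at $o$ with $C=\{t_2=\dots=t_d=0\}$. A general linear combination of the $t_i$ vanishes on no positive-dimensional component of $Z$ through $o$. Cutting $d-2$ times, we find a smooth surface germ that contains the germ of $C$ and meets $Z$ at most in $o$. Let $S_0$ be its henselization at $o$.

Let $\overline Y$ be the coarse space of $\cY$. Choose a nonempty sequence of point blow-ups $S\to S_0$ after which the rational map to $\overline Y$ is a morphism. The exceptional fiber $E\subset S$ is a tree of smooth rational curves. Let $\cS$ be the normalization of the closure of $S\setminus E$ in $\cY\times_{\overline Y}S$. It is a normal irreducible Deligne--Mumford stack with abelian stabilizers. The morphism $\rho:\cS\to S$ is proper, quasi-finite and birational, so $S$ is the coarse space of $\cS$.

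Over the strict henselization of $S$ at a geometric point $x$, the stack $\cS$ is $[\Spec A_x/G_x]$, where $G_x$ is the stabilizer and $A_x$ is strictly henselian \cite[Lemma 2.2.3]{AV}. The map $D\to S_0$ lifts to $S$; let $x$ be the image of its closed point. The generic point of $D$ then defines a $G_x$-torsor, and $D$ lifts to $\cS$ after the Galois extension that splits this torsor. It therefore suffices to show that every $G_x$ has order prime to $p$.

\emph{Step 2: a sheaf of characters.} Let $\Lambda=\ZZ/p^N\ZZ$, where $p^N$ kills the $p$-primary part of every $G_x$, and put $\cF=R^1\rho_*\Lambda$. This \'etale sheaf is supported on $E$ and has stalks $\cF_x=\Hom(G_x,\Lambda)$. Suppose that $\cF_{x_0}\neq0$ for some closed point $x_0$. We will construct a nonzero global section.

Let $\eta$ be a geometric generic point of a component $E_i$ of $E$, and let $x\in E_i$ be closed. The map $\cF_x\to\cF_\eta$ is restriction of characters along an inclusion $G_\eta\subset G_x$. It is surjective because $G_x$ is abelian and $p^N$ kills its $p$-primary part. On the other hand, its image is fixed by the inertia group of $E_i$ at $x$. So the Galois action on $\cF_\eta$ is unramified at every point of $E_i\cong\PP^1$, and hence it is trivial.

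An element of $\cF_\eta$ therefore extends to a section over a dense open subset of $E_i$. It extends further to all of $E_i$, and we may prescribe any lift as its value at each of the finitely many missing points. In particular, for any closed point $x\in E_i$, every element of $\cF_x$ extends to a section over $E_i$. Start with a nonzero element of $\cF_{x_0}$ and extend it one component at a time. Since $E$ is a tree, we obtain a nonzero $\chi\in H^0(S,\cF)$.

\emph{Step 3: a contradiction with purity.} The Leray spectral sequence gives an exact sequence
\[
H^1(\cS,\Lambda)\longrightarrow H^0(S,\cF)\longrightarrow H^2(S,\Lambda).
\]
By proper base change the last group is $H^2(E,\Lambda)$. We have $H^1(E,\cO_E)=H^2(E,\cO_E)=0$, so the Artin--Schreier sequence gives $H^2(E,\ZZ/p\ZZ)=0$. By induction on $N$ we get $H^2(E,\Lambda)=0$. Thus $\chi$ comes from a nontrivial $\Lambda$-torsor on $\cS$.

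Since $\cS$ is normal, this torsor stays nontrivial on the dense open set $S\setminus E=S_0\setminus\{o\}$. But that scheme is simply connected, by purity of the branch locus. This contradiction completes the proof.
\end{proof}

\begin{remark}
The hypothesis on the characteristic enters in Step 3. For $r>1$ invertible in $k$, the group $H^2(E,\ZZ/r\ZZ)$ does not vanish, and ordinary weighted blow-ups do produce stabilizers of order $r$.
\end{remark}

Let $C\subset X$ be an integral curve meeting $U_X$. Over $U_X$ the normalization of $X$ is finite and unramified. Its fiber over the generic point of $C$ is a finite \'etale $k(C)$-scheme, which we call the \emph{scheme of branches} of $X$ along $C$.

\begin{corollary}\label{cor:nogo}
Suppose that the scheme of branches of $X$ along $C$ is wildly ramified at a smooth point $o$ of $C$. Then no nc-preserving resolution of $X\subset Y$ is Deligne--Mumford with abelian stabilizers.
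\end{corollary}

\begin{proof}
Suppose that $\cY$ is one. By Proposition \ref{prop:tame} there is a Galois cover $D'\to D$, of degree prime to $p$, with a lift $D'\to\cY$. This lift factors through the strict transform $\cX$. Since $\cX$ has normal crossings, its normalization is finite and unramified over it. A finite unramified scheme over the strictly henselian scheme $D'$ is a disjoint union of closed subschemes of $D'$. So the scheme of branches splits over the function field of $D'$, which is a tame extension. This is a contradiction.
\end{proof}

\subsection{Examples}\label{sec:examples}

Consider the wild umbrella \eqref{eq:wild} in $\AA^3$. Its scheme of branches along the $z$-axis is $w^2+z^nw+z=0$, which is totally ramified of degree $2$ at the origin. So Corollary \ref{cor:nogo} applies.

We can locate the point at which our resolution fails to be Deligne--Mumford. The function $\delta=z^n/s^{2n}=\epsilon w'^{2n}$ is $G$-invariant. By \eqref{eq:Q} we have $Q=A[\tau]/(\tau^2-\delta\tau)$, with $\tau=(0,\delta)$. So $R$ is the action groupoid of the subgroup scheme $\{\tau^2=\delta\tau\}$ of the additive group, acting by
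\[
(s,w',y',\ell')\longmapsto(s,\;w'+s^{2n-1}\tau,\;y',\;\ell'+y'\tau).
\]
On the exceptional divisor we have $s=0$ and $\delta=w'^{2n}$, and $\Gm$ acts on $(w',y',\ell')$ with weights $(1,1,2n+1)$. The stabilizers of $\cV$ along $\cE$ are therefore
\[
\begin{cases}
\text{trivial}&\text{if }y'\neq0,\\
\ZZ/2\ZZ&\text{if }y'=0\text{ and }w'\neq0,\\
\alpha_2\rtimes\mu_{2n+1}&\text{if }y'=w'=0 .
\end{cases}
\]
The stacky locus is thus a complete curve. The strict transform meets it once, at a point with stabilizer $\ZZ/2\ZZ$. At one other point of the curve that group degenerates to $\alpha_2$.

Finally, let $p>0$ be any characteristic. Let $\wB\to B$ be an Artin--Schreier cover as in Section \ref{sec:wild}, with $G=\ZZ/p\ZZ$, and consider the norm form
\[
X=\Bigl\{\prod_{g\in G}\bigl(t_0+(g^*w)t_1+\dots+(g^*w)^{p-1}t_{p-1}\bigr)=0\Bigr\}\subset B\times\AA^p .
\]
Over the generic point of $\wB$ the $p$ factors are linearly independent, by the Vandermonde determinant. So $X$ has normal crossings at the general point of $C=B\times\{0\}$, and its scheme of branches along $C$ is $\Spec k(\wB)$. By Corollary \ref{cor:nogo}, $X$ has no nc-preserving resolution that is Deligne--Mumford with abelian stabilizers. By Theorem \ref{thm:curve}, wild weighted blow-ups nevertheless give it normal crossings along the whole strict transform of $C$.

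\end{document}
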